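\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Non-degenerate closed curves: a short proof]{A short proof of the
Mostovoy--Sadykov theorem on non-degenerate closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mostovoy and Sadykov showed that the semigroup of based non-degenerate loops in
a Riemannian manifold $M$ becomes the loop space of the frame bundle of $M$
when a small twist is inverted, and that this loop space is its group
completion. We derive both statements from one explicit homotopy, which
replaces a growing initial segment of a path of frames by a chain of small
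loops. The proof works in all dimensions greater than one.
\end{abstract}

\maketitle

\section{Introduction}

A curve in a Riemannian manifold $M$ of dimension $n$ is \emph{non-degenerate}
if its first $n$ covariant derivatives form a basis of the tangent space at
every point. When fewer than $n$ derivatives are required to be independent,
the $h$-principle holds, by the work of Smale \cite{Smale}, Feldman
\cite{Feldman} and Gromov \cite{Gromov}. For $n$ derivatives it can fail, as
was found by Little \cite{Little} and M.~Shapiro \cite{Sh}. Mostovoy and
Sadykov \cite{MoS} proved that, for $n\geq 3$, it is restored by making one
small loop invertible.

Their argument starts with $\R^n$, where it relies on the count of components
of the space of non-degenerate loops and on results of Saldanha and
B.~Shapiro \cite{SaSh}. It passes to a general $M$ by means of piecewise
smooth curves, a smoothing procedure and the fibration of loops of frames over
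loops in $M$. The group completion is then identified through its homology and
its fundamental group. This note gives a proof that needs none of these steps.

We attach to each frame a closed non-degenerate curve whose final frame can be
moved a little. Chaining $N$ such curves along a path of frames
$\Gamma\colon[0,a]\to FTM$ produces a non-degenerate curve $W_N(\Gamma)$ that
joins the two ends of $\Gamma$ exactly. The homotopy
$$W_N\bigl(\Gamma|_{[0,t]}\bigr)\cdot\Gamma|_{[t,a]},\qquad 0\leq t\leq a,$$
starts at $\Gamma$ preceded by $N$ small loops and ends at a non-degenerate
curve. If $\Gamma$ comes from a non-degenerate curve, so does every stage of
the homotopy. This gives surjectivity and injectivity on all homotopy groups at
once.

The chains $W_N$ are a version of the ``telephone wires'' of
\cite{Little,SaSh,Sal,MoS}. Sliding loops along a curve, and rescaling normal
coordinates so that $M$ looks flat, are both used in \cite{MoS}. Appending
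short connecting paths, in the spirit of \cite{Smale}, is a familiar way of
lifting homotopies in control theory; see \cite{BL}. We also use Cartan's
development of curves, the classical device of changing the speed of a curve
while keeping its tangent directions, and the telescope argument of McDuff and
Segal \cite{McS}. What we add is the exact joining of frames, and the homotopy
above which it makes possible.

\section{Statement of the results}

Let $P=FTM$ be the bundle of frames of $M$, a frame at $x$ being a linear
isomorphism $\R^n\to T_xM$. Curves $\gamma\colon[0,a]\to M$ are of class $C^n$,
with $a>0$ variable. They are topologized by $a$ and by the $C^n$ topology on
the rescaled curve $t\mapsto\gamma(at)$. The covariant derivatives of a
non-degenerate curve form its \emph{frame}
$$F_\gamma(t)=\bigl(\gamma'(t),\nabla\gamma'(t),\dots,
\nabla^{n-1}\gamma'(t)\bigr)\in P .$$
We call $\gamma$ \emph{closed} if $F_\gamma(0)=F_\gamma(a)$. Let $\Lambda$ be
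the space of closed non-degenerate curves, and let $b\colon\Lambda\to P$ be the
map $b(\gamma)=F_\gamma(0)$. Fix a frame $F_0$ at a point $x_0$ and put
$\LL M=b^{-1}(F_0)$. For $M=\R^n$ we take the standard frame at the origin.

In a chart, the $k$th covariant derivative differs from the $k$th ordinary
derivative by a smooth function of the $(k-1)$-jet. So the frame and the
$n$-jet of a curve at a point determine each other. In particular,
non-degenerate curves with matching frames can be concatenated, and the
\emph{frame map} $\gamma\mapsto F_\gamma$ embeds $\LL M$ as a subsemigroup in
the Moore loop space $\Omega P$. From now on we identify a non-degenerate curve
with its path of frames. Let $\LL M_+$ be the monoid obtained from $\LL M$ by
adjoining an isolated unit.

\begin{theorem}\label{completion}
If $\dim M\geq 2$, the group completion $\Omega B\LL M_+$ is homotopy
equivalent to $\Omega FTM$.
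\end{theorem}

Take any $\alpha\in\LL\R^n$ and identify $\R^n$ with $T_{x_0}M$ by $F_0$. We
shall see that the curves $\exp_{x_0}(\lambda\alpha)$ lie in $\Lambda$ for all
$\lambda$ in some interval $(0,\lambda_0]$. Let $\Lambda_\alpha$ be the path
component of $\Lambda$ that contains them. A \emph{small twist} is an element
of $\LL M\cap\Lambda_\alpha$, for some $\alpha$. Small twists exist for every
$\alpha$, by Lemma~\ref{section} below.

\begin{remark}
In \cite{MoS} the twist is written simply as $\exp_{x_0}(\lambda_0\alpha)$. The
initial frame of this curve is in general not $F_0$, so some adjustment is
needed to place it in $\LL M$. Our definition allows any adjustment made
through closed non-degenerate curves, and it includes the curve itself when no
adjustment is needed.
\end{remark}

For a small twist $\omega$, let $\LL M_\omega$ and $(\Omega P)_\omega$ be the
direct limits of $\LL M$ and $\Omega P$ under repeated left multiplication by
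$\omega$. The maps in both sequences are embeddings of Hausdorff spaces, so a
compact subset of either limit lies in a finite stage. Hence homotopy groups
commute with these limits, and the limits are weakly equivalent to the mapping
telescopes. Multiplication by a loop is a homotopy equivalence of $\Omega P$,
so $\Omega P\to(\Omega P)_\omega$ is a weak equivalence.

\begin{theorem}\label{main}
If $\dim M\geq 2$, then for every small twist $\omega$ the frame map induces a
weak homotopy equivalence
$\LL M_\omega\to(\Omega FTM)_\omega\simeq\Omega FTM$.
\end{theorem}

For $\dim M\geq3$ these are Theorems 1 and 2 of \cite{MoS}. The manifold need
not be compact, complete or orientable. We prove Theorem~\ref{main} in
Section~\ref{proofmain} and deduce Theorem~\ref{completion} in
Section~\ref{proofcompletion}.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\subsection{Non-degenerate curves in $\R^n$}

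For a $C^{n-1}$ map $v\colon[0,a]\to\R^n$ write
$\Wr v=(v,v',\dots,v^{(n-1)})$ for its Wronskian matrix. We call $v$ a
\emph{velocity} if $\Wr v$ is invertible everywhere. By the Leibniz rule,
$\det\Wr(\rho v)=\rho^n\det\Wr v$. So a velocity remains a velocity after
multiplication by a smooth positive function $\rho$, however rapidly $\rho$
varies.

The following known fact is needed only for Theorem~\ref{completion}, whose
proof requires some $\alpha$ to start from. Similar trigonometric curves appear
in \cite{SaSh}.

\begin{lemma}\label{nonempty}
The space $\LL\R^n$ is not empty for $n\geq2$.
\end{lemma}

\begin{proof}
It suffices to find a periodic velocity $v$ with mean zero: then
$(\Wr v(0))^{-1}\int_0^tv$, taken over one period, lies in $\LL\R^n$. For
$n=2m$ take $v=(\cos t,\sin t,\dots,\cos mt,\sin mt)$. It is a velocity because
its components are a basis of solutions of a linear differential equation of
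order $n$. For $n=2m+1$ the map $u=(1,\cos t,\sin t,\dots,\cos mt,\sin mt)$ is a
velocity for the same reason. Let $R(\theta)$ rotate the first two coordinates
by $\theta$, and put $v(t)=R(t/k)u(t)$ for a large integer $k$. Then
$\Wr v=R(t/k)\Wr u+O(1/k)$ is invertible, and $v$ is a $2\pi k$-periodic
trigonometric polynomial without a constant term.
\end{proof}

\subsection{Closed curves in Riemannian manifolds}

A velocity $v$ defines an ordinary differential equation on $P$, for a curve
$\gamma$ in $M$ and a frame field $e$ along it:
\begin{equation}\label{ode}
\gamma'=ev,\qquad \nabla e=0 .
\end{equation}
Every solution satisfies $F_\gamma=e\Wr v$. Thus $\gamma$ is non-degenerate,
and prescribing its frame at one moment determines a unique solution.

Given frames $p$ and $q$, let $\gamma_0$ be the solution with frame $p$ at time
$0$, and $\gamma_1$ the solution with frame $q$ at time $a$. We glue them using
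the map $J(x,y,\tau)=\exp_x(\tau\exp_x^{-1}y)$, which is defined and smooth for
$\tau\in[0,1]$ and $(x,y)$ in an open neighbourhood of the diagonal. Fix a
smooth $\chi\colon[0,1]\to[0,1]$ equal to $0$ on $[0,1/3]$ and to $1$ on
$[2/3,1]$, and set
$$[p,v,q](t)=J\bigl(\gamma_0(t),\gamma_1(t),\chi(t/a)\bigr).$$
Call the triple $(p,v,q)$ \emph{admissible} if this curve is defined on all of
$[0,a]$ and is non-degenerate. Its initial and final frames are then exactly
$p$ and $q$. Note that non-degeneracy is automatic outside the middle third of
$[0,a]$, where the curve agrees with $\gamma_0$ or $\gamma_1$. Give velocities
the $C^{n-1}$ topology. By continuous dependence of the solutions of
\eqref{ode} on the data, the admissible triples form an open set on which
$[p,v,q]$ is continuous.

This construction has two uses. The first is to move the end of a closed curve.

\begin{lemma}\label{move}
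For all $(\beta,q)$ in a neighbourhood of the graph of $b$ in $\Lambda\times P$
there is a non-degenerate curve $\beta[q]$ from the frame $b(\beta)$ to the
frame $q$, continuous in $(\beta,q)$, such that $\beta[b(\beta)]=\beta$.
\end{lemma}

\begin{proof}
Let $e$ be the parallel transport of $b(\beta)$ along $\beta$. Put
$v=e^{-1}\beta'$, which is a velocity depending continuously on $\beta$, and
$\beta[q]=[b(\beta),v,q]$. For $q=b(\beta)$ we have $\gamma_0=\gamma_1=\beta$.
So the triple is admissible and $\beta[q]=\beta$, and it stays admissible
nearby.
\end{proof}

The second is to attach a closed curve to every frame. A frame of small size
carries a small copy of $\alpha$. To start from an arbitrary frame, we make the
speed large for a very short time at both ends.

\begin{lemma}\label{section}
Let $\alpha\colon[0,a]\to\R^n$ lie in $\LL\R^n$. Then
$\exp_{x_0}(\lambda\alpha)\in\Lambda$ for all small $\lambda>0$, and there is a
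continuous map $\sigma\colon P\to\Lambda$ such that $b(\sigma(p))=p$ for all
$p$ and $\sigma(F_0)\in\Lambda_\alpha$.
\end{lemma}

\begin{proof}
Fix a compact set $K\subset P$ and a ball $D\subset\R^n$ with $\alpha$ in its
interior. All estimates below are for $\lambda\to0$ and are uniform in
$p\in K$. Use $y\mapsto\exp(\lambda py)$ as a chart on $D$. In it the
Christoffel symbols are $C(y)=\lambda C_p(\lambda y)$ and the map $J$ is
$\lambda^{-1}J_p(\lambda y,\lambda z,\tau)$, where $C_p$ and $J_p$ refer to the
unscaled normal coordinates. Therefore
\begin{equation}\label{flat}
C=O(\lambda),\qquad J(y,z,\tau)=(1-\tau)y+\tau z+O(\lambda),
\end{equation}
together with derivatives of any fixed order. Consequently, for small
$\lambda$:
\begin{itemize}
\item[$(*)$] a curve in $D$ that equals $\alpha+O(\lambda)$ in the $C^n$ norm
on some interval is non-degenerate in $M$ on that interval.
\end{itemize}
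Applied to $\alpha$ itself, this proves the first assertion.

Choose smooth functions $\rho_\lambda\geq1$ on $[0,a]$, depending smoothly on
$\lambda\in(0,1)$, equal to $1/\lambda$ near both ends and to $1$ on the middle
third, with $\int(\rho_\lambda-1)=O(\lambda)$. Two bumps of width of order
$\lambda^2$ will do. For $s\in[0,1]$ put
$$\rho=1+s(\rho_\lambda-1),\qquad p_s=\lambda\rho(0)\,p,\qquad
\beta_s=[p_s,\rho\alpha',p_s].$$
Note that $p_1=p$. We claim that these triples are admissible for all $p\in K$
and all $s$, once $\lambda$ is small.

At both ends $\Wr(\rho\alpha')=\rho(0)I$. So both solutions $\gamma_0$ and
$\gamma_1$ start from $e=\lambda p$, which in our chart is the identity matrix
at the origin. In the chart, \eqref{ode} reads
$$y'=\rho E\alpha',\qquad E'=-\rho\,C(y)(E\alpha',E),$$
with $y=0$ and $E=I$ at $t=0$ or at $t=a$. While $y$ is in $D$ we have
$|E'|\leq \mathrm{const}\cdot\lambda\rho|E|^2$. Since $\int\rho$ is bounded,
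this gives $E=I+O(\lambda)$. Integrating
$$y'-\alpha'=(\rho-1)E\alpha'+(E-I)\alpha'$$
then gives $y=\alpha+O(\lambda)$. Hence both solutions stay in $D$ and exist on
all of $[0,a]$, and $\beta_s$ is defined. On an interval where $\rho=1$,
differentiating the two equations shows inductively that the first $n-1$
derivatives of $E$ are $O(\lambda)$ and that $y=\alpha+O(\lambda)$ in the $C^n$
norm. By \eqref{flat}, $\beta_s$ satisfies the same estimate there. So $(*)$
applies on the middle third, and the claim follows.

When $s=0$ we have $\rho=1$ throughout, so $(*)$ applies on all of $[0,a]$ to
every curve of the straight segment from $\beta_0$ to $\alpha$ in the chart.
These curves are closed, since each has the same $n$-jet at its two ends. Thus,
for $p=F_0$ and small $\lambda$, the curve $\beta_1$ is joined in $\Lambda$ to
$\beta_0$, and then to $\exp_{x_0}(\lambda\alpha)$.

All of this holds for every $\lambda$ below a threshold that is locally uniform
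in $p$. A partition of unity gives a continuous positive function $\lambda(p)$
on $P$ below the threshold, and we set
$\sigma(p)=[p,\rho_{\lambda(p)}\alpha',p]$.
\end{proof}

\subsection{The homotopy}

Let $\beta_s$, $s\in[0,1]$, be a path in $\Lambda$. For $s,s'\in[0,1]$ and an
integer $N\geq1$ put $s_i=s+i(s'-s)/N$, and define the \emph{wire}
$$W_N(s,s')=\beta_{s_0}[b(\beta_{s_1})]\cdot\beta_{s_1}[b(\beta_{s_2})]
\cdots\beta_{s_{N-1}}[b(\beta_{s_N})].$$
By Lemma~\ref{move} and compactness, for large $N$ it is defined for all $s$
and $s'$. It is a non-degenerate curve from the frame $b(\beta_s)$ to the frame
$b(\beta_{s'})$, it is continuous in $(s,s')$, and
$$W_N(s,s)=(\beta_s)^N .$$
For a compact family of paths one $N$ serves the whole family, and the wires
are continuous in its parameter as well.

\begin{proposition}\label{push}
Let $\omega$ be a small twist and $\Gamma_r$ a compact family in $\Omega P$.
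For some $k$ the family $\omega^k\cdot\Gamma_r$ can be deformed into $\LL M$,
by a homotopy that runs inside $\LL M$ for every $r$ with $\Gamma_r\in\LL M$.
\end{proposition}

\begin{proof}
Say $\omega\in\Lambda_\alpha$. Take $\sigma$ from Lemma~\ref{section} and let
$\eta=\sigma(F_0)$. First suppose that $\omega=\eta$. Let $[0,a_r]$ be the
domain of $\Gamma_r$, form the wires $W_N$ of the paths
$s\mapsto\sigma(\Gamma_r(sa_r))$, and put
$$H_{r,s}=W_N(0,s)\cdot\Gamma_r|_{[sa_r,\,a_r]}\in\Omega P .$$
Then $H_{r,0}=\eta^N\cdot\Gamma_r$ and $H_{r,1}=W_N(0,1)\in\LL M$. If
$\Gamma_r\in\LL M$, the two factors are non-degenerate curves with the same
frame at the junction, so $H_{r,s}\in\LL M$ for all $s$.

In general, join $\omega$ to $\eta$ by a path $\delta_s$ in $\Lambda$, and fix
$L$ for which its wires $W'_L$ are defined. For every $N$,
$$s\mapsto W'_L(0,s)\cdot(\delta_s)^N\cdot W'_L(s,0)$$
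is a path in $\LL M$ from $\omega^{N+2L}$ to $A\cdot\eta^N\cdot B$, where
$A=W'_L(0,1)$ and $B=W'_L(1,0)$ lie in $\LL M$ and do not depend on $N$. Choose
$N$ by applying the first case to the family $B\cdot\Gamma_r$. Deform
$\omega^{N+2L}\cdot\Gamma_r$ to $A\cdot\eta^N\cdot B\cdot\Gamma_r$ along the
path above, and continue by the homotopy of the first case, multiplied on the
left by $A$.
\end{proof}

Apply the proposition to maps $(D^i,S^{i-1})\to(\Omega P,\LL M)$, $i\geq0$. It
says that every relative homotopy class of this pair, at any basepoint, becomes
trivial after multiplication by a power of $\omega$. Passing to the direct
limit, we find that $\LL M_\omega\to(\Omega P)_\omega$ is a weak homotopy
equivalence. This proves Theorem~\ref{main}.\qed

\begin{remark}
The metric entered only through its connection. Both theorems hold, with the
same proofs, for an arbitrary affine connection on $M$.
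\end{remark}

\section{The group completion of $\LL M_+$}\label{proofcompletion}

We use the following standard property of classifying spaces. It is
\cite[Proposition~1.6]{Segal}, or \cite[Theorem~2.12]{ERW}, applied to the bar
construction. \emph{If a topological monoid $\M$ acts on the right on a space
$T$, and each element acts by a weak homotopy equivalence, then}
$$T\to T\times_{\M}E\M\to B\M$$
\emph{is a homotopy fibre sequence.} Here the last two spaces are the fat
realizations of $[k]\mapsto T\times\M^k$ and $[k]\mapsto\M^k$. We take
$\M=\LL M_+$. Its unit is isolated, so the fat and the ordinary realizations
are homotopy equivalent \cite[Appendix~A]{Segal}.

By Lemmas~\ref{nonempty} and~\ref{section} there is a small twist $\omega$. Let
$T$ and $T'$ be the mapping telescopes of left multiplication by $\omega$ on
$\M$ and on $\Omega P$. Since $\omega\cdot\M\subset\LL M$, the adjoined unit
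does not affect the weak homotopy type of $T$. So the frame map $T\to T'$ is a
weak equivalence, by Theorem~\ref{main}.

This map commutes with the right action of $\M$. Each element of $\M$ acts on
$\Omega P$ by a homotopy equivalence. Hence it acts by a weak equivalence on
$T'$, and therefore on $T$. The space $T\times_{\M}E\M$ is a telescope of
copies of the contractible space $E\M$, so it is weakly contractible. The fibre
sequence now gives weak equivalences
$$\Omega B\M\simeq T\simeq T'\simeq\Omega P .$$

It remains to see that the spaces at the two ends have the homotopy type of CW
complexes. The space $\LL M$ is open in the submanifold of
$(0,\infty)\times C^n([0,1],M)$ obtained by prescribing the $n$-jets at the
endpoints. It is thus a metrizable Banach manifold, and has CW type by
\cite{Palais}. The fat realization of spaces of CW type has CW type
\cite[Appendix~A]{Segal}, and so does the loop space of a space of CW type
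\cite{Milnor}. By Whitehead's theorem, $\Omega B\LL M_+$ and $\Omega FTM$ are
homotopy equivalent. This proves Theorem~\ref{completion}.\qed

\end{document}
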